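\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HomR}{\textup{\textsc{HomRec}}}
\newcommand{\UnHomR}{\textup{\textsc{UnHomRec}}}
\newcommand{\DQBF}{\textup{\textsc{Dqbf}}}
\newcommand{\NonExt}{\textup{\textsc{NonExtension}}}
\newcommand{\NEXP}{\textup{\textsf{NEXP}}}
\newcommand{\CF}{\mathcal{F}}
\DeclareMathOperator{\lit}{lit}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\agr}{agr}
\newcommand{\dproblem}[3]{\begin{center}\fbox{\begin{minipage}{.93\linewidth}
  #1\\[2pt]\textbf{Input:} #2\\[2pt]\textbf{Question:} #3
  \end{minipage}}\end{center}}

\title{The Complexity of Homomorphism Reconstruction:\\ A Direct Proof}
\author{Claude}
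\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The homomorphism reconstruction problem asks whether a list of prescribed
homomorphism counts is attained by some graph. Gervens, Grohe, H\"artel, and
da Silva Fonseca (2026) showed that it is NEXP-complete, using a chain of
three reductions that passes through coloured graphs. We give a short proof
by one reduction, which works with uncoloured simple graphs throughout. Its
only gadget is a strip of triangles with two extra edges, and the constraint
graphs it produces have bounded pathwidth.

The same gadget yields a direct proof that the problem is
$\Sigma_2^p$-complete for counts in unary.
\end{abstract}

\section{Introduction}

By a theorem of Lov\'asz \cite{Lovasz67}, the numbers $\hom(F,G)$ of
homomorphisms from all graphs $F$ determine the isomorphism type of a graph
$G$. Keeping only finitely many of these numbers gives a representation of
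$G$ as a vector, which is of interest in machine learning \cite{Grohe20}.
B\"oker, H\"artel, Runde, Seppelt, and Standke \cite{BHRSS24} asked how hard
it is to recognise the vectors that arise in this way.

\dproblem{\HomR}
{A list of \emph{constraints} $(F_1,m_1),\dots,(F_k,m_k)$, each consisting
of a \emph{constraint graph} $F_i$ and a \emph{count} $m_i\in\mathbb N$
written in binary.}
{Does some graph $G$ satisfy $\hom(F_i,G)=m_i$ for $i=1,\dots,k$?}

They placed the problem in \NEXP. The matching lower bound is the main result
of Gervens, Grohe, H\"artel, and da Silva Fonseca.

\begin{theorem}[\cite{GGHS26}]\label{thm:binary}
\HomR\ is \NEXP-complete.
\end{theorem}

The proof in \cite{GGHS26} has three stages. First, \textsc{SuccinctClique}
is reduced to a coloured version of \HomR, with constraints that create
exponentially many copies of a circuit and wire them to gadgets for the
clique vertices. Next, the number of colours is brought down to four.
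Finally, these colours are removed by adapting the Kneser graph gadgets of
\cite{BHRSS24}, a step for which a proof sketch is given.

We replace all three stages by one reduction from the satisfiability problem
for dependency quantified Boolean formulas. A solution of such a formula is a
table of truth assignments in which certain columns determine certain others.
We represent each row of the table by a single vertex. A set $D$ of columns
determines a column $y$ precisely if as many pairs of rows agree on
$D\cup\{y\}$ as on $D$, and the number of pairs of rows that agree on given
columns is a homomorphism count. Hence each dependency costs one constraint,
and no wiring between rows is needed. Colours are not needed either, because
the literals are vertices of one explicit rigid graph, to which the rows are
attached.

Let \UnHomR\ be the variant of \HomR\ with counts in unary. The same rigid
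graph gives a short proof of the second completeness theorem of
\cite{GGHS26}, whose original proof also relies on Kneser graphs.

\begin{theorem}[\cite{GGHS26}]\label{thm:unary}
\UnHomR\ is $\Sigma_2^p$-complete.
\end{theorem}

The only results we use without proof are the classical completeness theorems
for the two problems on Boolean formulas that we reduce from.

\subsection*{Related Work}

The closest work is \cite{GGHS26}, and we take several ideas from it. Truth
values are expressed by adjacency to one of two vertices, wrong combinations
of values are excluded by counts of zero, and a function is forced to be
constant by prescribing its first two moments. Our unary reduction follows
their plan of fixing the target graph up to an existential choice and then
forbidding one large graph. The upper bounds are from \cite{BHRSS24,GGHS26};
we include the arguments for completeness.

Replacing colours by rigid graphs is a classical technique going back to
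Hedrl\'in and Pultr \cite{HP65}. Our rigid graph is a variant of the
triangle-connected ones used by Hell and Ne\v set\v ril
\cite[Chapter~4]{HN04}. Gluing two copies of a graph to count pairs of
homomorphisms is standard as well (see \cite{Lovasz12}).

Reading a dependency quantified formula as a statement about a table is
familiar from propositional dependence logic \cite{Virtema17}. Related
hardness results are known for generating databases from cardinality
constraints \cite{AKL11} and for conditional independence of random variables
with bounded ranges \cite{Makowski24}. We do not use them.

\subsection*{Organisation of the Paper}

Section~\ref{sec:prel} fixes notation and introduces dependency quantified
formulas. Section~\ref{sec:binary} contains the whole proof of
Theorem~\ref{thm:binary}, and Section~\ref{sec:unary} treats the unary
problem.

\section{Preliminaries}\label{sec:prel}

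We write $[p,q]\coloneqq\{p,\dots,q\}$ and $[n]\coloneqq[1,n]$, and $\le_p$
stands for polynomial-time many-one reducibility. Graphs are finite,
undirected, and uncoloured, and have no loops or parallel edges. A
\emph{homomorphism} $F\to G$ is a map $V(F)\to V(G)$ that sends edges to
edges. In particular, adjacent vertices have distinct images. A graph $R$ is
\emph{rigid} if the identity is the only homomorphism $R\to R$.

We identify Boolean variables with the numbers in $[n]$. A \emph{partial
assignment} is a map $a$ from a set $\dom(a)\subseteq[n]$ to $\{0,1\}$; it is
\emph{total} if $\dom(a)=[n]$. A \emph{3-CNF} is a nonempty conjunction of
clauses, each with three literals on distinct variables. (A shorter clause $C$
can be padded to $(C\lor z)\land(C\lor\neg z)$ with a fresh variable $z$.)

Let $X\subseteq[n]$. An \emph{$X$-table} is a set $T\subseteq\{0,1\}^n$ of
total assignments, its \emph{rows}, that contains exactly one extension of
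each $x\in\{0,1\}^X$. A set $D\subseteq X$ \emph{determines} a variable $y$
in $T$ if any two rows that agree on $D$ also agree on $y$.

\dproblem{\DQBF}
{A 3-CNF $\psi$ over $[n]$, a set $X\subseteq[n]$ of \emph{universal}
variables, and a set $D_y\subseteq X$ for each \emph{existential} variable
$y\in[n]\setminus X$.}
{Is there an $X$-table in which every row satisfies $\psi$ and every $D_y$
determines $y$?}

We call such a table a \emph{solution}. It is just the table of values of
Skolem functions $\{0,1\}^{D_y}\to\{0,1\}$ that make $\psi$ true under all
assignments to $X$. So this is the usual satisfiability problem for
dependency quantified Boolean formulas, which is \NEXP-complete \cite{PRA01}.
Requiring a 3-CNF is no restriction: any formula or circuit can be converted
by adding, for each gate, an existential variable that depends on all of $X$.

\begin{remark}
\DQBF\ is only a small step from \textsc{SuccinctClique}, the starting point
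of \cite{GGHS26}. Suppose that a circuit $C$ computes the adjacency relation
of a graph on $\{0,1\}^m$, and let $t\le2^m$. Take blocks $x,x',y,y'$ of $m$
variables each, read as binary numbers, where $x,x'$ are universal, $y$
depends on $x$, and $y'$ depends on $x'$. The condition
\[
  (x=x'\to y=y')\ \land\ (x<x'<t\to C(y,y')=1)
\]
says that $y$ and $y'$ are given by the same function $g$ and that
$g(0),\dots,g(t-1)$ form a $t$-clique.
\end{remark}

\section{\NEXP-Completeness for Binary Counts}\label{sec:binary}

We first describe how sets of assignments are stored in a graph. Then we
express the relevant statistics of such a set as homomorphism counts, and
finally we give the reduction.

\subsection{Storing Assignments in a Rigid Graph}

\emph{The Graph $R$.} Let $n\ge1$ be the number of variables and
$L\coloneqq9n+9$. The graph $R$ has vertex set $[0,L]$. It has a \emph{short
edge} between any two numbers that differ by $1$ or $2$, and two further
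edges, the \emph{chords} $\{1,7\}$ and $\{0,L\}$.

The chords are disjoint, and the ends of each differ by more than $4$, so
neither lies in a triangle. Thus the triangles of $R$ are exactly the triples
of consecutive numbers. Every vertex and every short edge lies in one of
them.

\begin{lemma}\label{lem:rigid}
$R$ is rigid.
\end{lemma}

\begin{proof}
A homomorphism $f\colon R\to R$ maps triangles onto triangles, and hence
short edges to short edges. For $p\in[0,L-3]$, the images of $\{p,p+1,p+2\}$
and $\{p+1,p+2,p+3\}$ are triples of consecutive numbers that share $f(p+1)$
and $f(p+2)$. Therefore
\begin{equation}\label{eq:step}
  f(p+3)-f(p)\in\{-3,0,3\}.
\end{equation}
It follows that $f(7)-f(1)$ and $f(L)-f(0)$ are multiples of $3$, so chords
are mapped to chords. Moreover $|f(7)-f(1)|\le6<L$, so $f(1)\in\{1,7\}$. Now
$\{f(0),f(1)\}$ is a short edge between ends of chords, and the only such
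edge is $\{0,1\}$. Hence $f(0)=0$ and $f(1)=1$, and consequently $f(2)=2$ and
$f(L)=L$.

Let $s(p)\coloneqq f(p)+f(p+1)+f(p+2)$. Then $s(0)=3$, and $s(L-2)=3L-3$
because $L$ lies in just one triangle. So the $L-2$ differences
$s(p+1)-s(p)=f(p+3)-f(p)$ add up to $3(L-2)$. By \eqref{eq:step}, they all
equal $3$. As $f$ fixes $0$, $1$, and $2$, it is the identity.
\end{proof}

\noindent\emph{The Graphs $R_T$.} For $j\in[n]$, the \emph{literal vertices}
$9j$ and $9j+1$ stand for the values $0$ and $1$ of variable $j$. A partial
assignment $a$ thus corresponds to the set
\[
  \lit(a)\coloneqq\{9j+a(j)\mid j\in\dom(a)\}.
\]
For a set $T$ of partial assignments, $R_T$ is obtained from $R$ by adding,
for each $a\in T$, a vertex $w_a$ with neighbourhood $\lit(a)$ (see
Figure~\ref{fig:local}). We abbreviate $R_{\{a\}}$ to $R_a$.

\begin{lemma}\label{lem:target}
Let $T$ be a set of partial assignments.
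\begin{enumerate}
\item[(a)] The inclusion is the only homomorphism $R\to R_T$.
\item[(b)] For $j\in[n]$, the common neighbours of $9j-1$ and $9j+2$ in $R_T$
  are exactly $9j$ and $9j+1$.
\item[(c)] If $b$ is a partial assignment with $|\dom(b)|\ge2$, then the
  common neighbours of $\lit(b)$ in $R_T$ are exactly the $w_a$ for which
  $a\in T$ extends $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
None of $9j-1,\dots,9j+2$ lies on a chord, and no $w_a$ is adjacent to
$9j-1$. This gives~(b). Literal vertices of distinct variables differ by at
least $8$, so they are non-adjacent and have no common neighbour in $R$. This
gives~(c) and shows that no $w_a$ lies in a triangle. Since every vertex of
$R$ does, every homomorphism $R\to R_T$ has its image in $R$. Now (a) follows
from Lemma~\ref{lem:rigid}.
\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=1cm,y=0.8cm,font=\footnotesize,
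  dot/.style={circle,fill,inner sep=1.3pt}]
  \foreach \side/\off in {l/0,r/7.5}{
    \foreach \p in {0,...,5}{\node[dot] (\side\p) at (\off+\p,0) {};}
    \draw (\off,0) -- (\off+5,0);
    \foreach \p/\q in {0/2,1/3,2/4,3/5}{
      \draw (\side\p) to[bend right=30] (\side\q);}
    \node at (\off+1,-0.8) {$9j{-}1$};
    \node at (\off+2,-0.8) {$9j$};
    \node at (\off+3,-0.8) {$9j{+}1$};
    \node at (\off+4,-0.8) {$9j{+}2$};
    \node at (\off-0.45,0) {$\cdots$};
    \node at (\off+5.45,0) {$\cdots$};
  }
  \node[dot,label=above:{$w_a$}] (wa) at (1.5,1.8) {};
  \node[dot,label=above:{$w_b$}] (wb) at (3.5,1.8) {};
  \draw (wa) -- (l2) (wb) -- (l3);
  \node[dot,label=above right:{$v_j$}] (v) at (10,0.8) {};
  \node[dot,label=above:{$u$}] (u) at (10,1.8) {};
  \draw (r1) -- (v) -- (r4) (v) -- (u);
  \foreach \z in {wa,wb,u}{
    \draw[dotted] (\z) -- ++(-0.8,-0.35);
    \draw[dotted] (\z) -- ++(0.8,-0.35);}
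\end{tikzpicture}
\caption{The graphs $R_T$ (left) and $S$ (right) near variable $j$. On the
left, $a(j)=0$ and $b(j)=1$. Dotted edges lead to the other variables.}
\label{fig:local}
\end{figure}

\subsection{Counting Rows and Pairs of Rows}

\emph{The Graphs $B$, $S$, and $S_U$.} Besides the graphs $R_a$, we use the
following constraint graphs.
\begin{itemize}
\item $B$ is obtained from $R$ by adding, for each $j\in[n]$, a vertex $v_j$
  adjacent to $9j-1$ and $9j+2$.
\item $S$ is obtained from $B$ by adding a vertex $u$ adjacent to
  $v_1,\dots,v_n$.
\item For $U\subseteq[n]$, the graph $S_U$ is the union of two copies of $S$
  that share $R$ and the vertices $v_j$ with $j\in U$, and are otherwise
  disjoint.
\end{itemize}
The next lemma applies to arbitrary graphs $G$, not only to those of the form
$R_T$.

\begin{lemma}\label{lem:count}
If $\hom(B,G)=2^n$, then there is exactly one homomorphism
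$\varphi\colon R\to G$. For a partial assignment $a$, let $\mu(a)$ be the
number of common neighbours of $\varphi(\lit(a))$ in $G$. Then
\[
  \hom(R_a,G)=\mu(a),\qquad
  \hom(S,G)=\sum_{a\in\{0,1\}^n}\mu(a),\qquad
  \hom(S_U,G)=\sum_{\substack{a,b\in\{0,1\}^n\\ a|_U=b|_U}}\mu(a)\mu(b).
\]
\end{lemma}

\begin{proof}
As $R\subseteq B$, there is a homomorphism $\varphi\colon R\to G$. For each
$a\in\{0,1\}^n$, it extends to a homomorphism $\varphi_a\colon B\to G$ by
$v_j\mapsto\varphi(9j+a(j))$. Since $9j$ and $9j+1$ are adjacent, they have
distinct images, so $\varphi_a(v_j)=\varphi_b(v_j)$ holds exactly if
$a(j)=b(j)$. The $2^n$ homomorphisms $\varphi_a$ are therefore distinct, and
by assumption there are no others. Every homomorphism $R\to G$ extends to $B$
in this way, so $\varphi$ is unique.

There are $\mu(a)$ ways to extend $\varphi$ to the vertex $w_a$ of $R_a$ and,
for total $a$, there are $\mu(a)$ ways to extend $\varphi_a$ to the vertex
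$u$ of $S$. This proves the first two formulas. For the third, a homomorphism
$S_U\to G$ is a pair of homomorphisms $S\to G$ that coincide on the shared
vertices. Extensions of $\varphi_a$ and $\varphi_b$ do so exactly if
$a|_U=b|_U$.
\end{proof}

\subsection{The Reduction}

\begin{lemma}\label{lem:hard}
$\DQBF\le_p\HomR$.
\end{lemma}

\begin{proof}
Let $\psi$, $X$, and $(D_y)_y$ be an instance of \DQBF\ with variables $[n]$,
and let $N\coloneqq2^{|X|}$. Note that $n\ge3$. Each clause of $\psi$ is
falsified by exactly one assignment to its three variables. We call these
partial assignments \emph{forbidden}.

\medskip\noindent\emph{The Constraints.} The reduction outputs the following
list $\CF$.
\begin{align}
  \hom(B,G)&=2^n,\tag{C1}\label{c1}\\
  \hom(S,G)&=N,\tag{C2}\label{c2}\\
  \hom(S_X,G)&=N,\tag{C3}\label{c3}\\
  \hom(S_{D_y\cup\{y\}},G)&=N^2/2^{|D_y|}
    &&\text{for every }y\in[n]\setminus X,\tag{C4}\label{c4}\\
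  \hom(R_c,G)&=0&&\text{for every forbidden }c.\tag{C5}\label{c5}
\end{align}
The graphs have $O(n)$ vertices and the counts have $O(n)$ bits, and $\CF$
can be written down in polynomial time.

For an $X$-table $T$ and $U\subseteq[n]$, let $\agr_T(U)$ be the number of
pairs $(a,b)\in T^2$ with $a|_U=b|_U$. If $D\subseteq X$, then each of the
$N$ rows agrees on $D$ with exactly $N/2^{|D|}$ rows, so
$\agr_T(D)=N^2/2^{|D|}$. The pairs that agree on $D_y\cup\{y\}$ are among
those that agree on $D_y$. Hence
\begin{equation}\label{eq:dep}
  D_y\text{ determines }y\text{ in }T
  \quad\Longleftrightarrow\quad
  \agr_T(D_y\cup\{y\})=N^2/2^{|D_y|}.
\end{equation}

\begin{claim}\label{cl:complete}
If $T$ is a solution, then $G=R_T$ satisfies $\CF$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:complete}]
Lemma~\ref{lem:target}(a) and (b) give \eqref{c1}. So Lemma~\ref{lem:count}
applies, and $\varphi$ is the inclusion. By Lemma~\ref{lem:target}(c),
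$\mu(b)$ is the number of rows extending $b$ whenever $|\dom(b)|\ge2$. No row
extends a forbidden assignment, which gives \eqref{c5}. On total assignments,
$\mu$ is the indicator function of $T$. Thus $\hom(S,G)=|T|=N$ and
$\hom(S_U,G)=\agr_T(U)$, which gives \eqref{c2}, \eqref{c3}, and, by
\eqref{eq:dep}, also \eqref{c4}.
\end{proof}

\begin{claim}\label{cl:sound}
If some graph $G$ satisfies $\CF$, then there is a solution.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:sound}]
By \eqref{c1}, Lemma~\ref{lem:count} applies. For each of the $N$ assignments
$x\in\{0,1\}^X$, let $\nu(x)$ be the sum of $\mu(a)$ over all total $a$ that
extend $x$. Then \eqref{c2} and \eqref{c3} state that $\sum_x\nu(x)=N$ and
$\sum_x\nu(x)^2=N$. Therefore
\[
  \sum_x\big(\nu(x)-1\big)^2=N-2N+N=0,
\]
and $\nu(x)=1$ for all $x$. Since $\mu$ takes nonnegative integer values, its
restriction to total assignments is the indicator function of an $X$-table
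$T$. Consequently $\hom(S_U,G)=\agr_T(U)$, and by \eqref{c4} and
\eqref{eq:dep} every $D_y$ determines $y$ in $T$. If a row $a$ extended a
forbidden assignment $c$, we would have $\lit(c)\subseteq\lit(a)$ and thus
$\hom(R_c,G)=\mu(c)\ge\mu(a)=1$, contrary to \eqref{c5}. So every row
satisfies $\psi$.
\end{proof}

The two claims show that the reduction is correct.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:binary}]
Hardness follows from Lemma~\ref{lem:hard}. For membership, suppose that $G$
satisfies an instance of length $\ell$. Deleting all vertices of $G$ that lie
in the image of no homomorphism from a constraint graph changes none of the
counts. It leaves at most $\sum_im_i|V(F_i)|\le\ell2^\ell$ vertices. We can
thus guess a graph of at most this order and check the constraints in time
$2^{O(\ell^2)}$ by going through all maps $V(F_i)\to V(G)$.
\end{proof}

\begin{remark}\label{rem:pw}
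The constraint graphs in $\CF$ have pathwidth at most $9$. Take the bags
$[p,p+3]$ for $p\in[0,L-3]$. Add to every bag the vertices $0$ and $1$ and,
where present, $w_c$ or the at most two copies of $u$. Add the at most two
copies of $v_j$ to the bag with $p=9j-1$.
\end{remark}

\section{$\Sigma_2^p$-Completeness for Unary Counts}\label{sec:unary}

The following problem restates the truth problem for $\exists\forall$-formulas
with a matrix in 3-DNF, which is $\Sigma_2^p$-complete
\cite{Stockmeyer76,Wrathall76}.

\dproblem{\NonExt}
{A 3-CNF $\psi=C_1\land\dots\land C_r$ and a set $X$ of its variables.}
{Is there an $x\in\{0,1\}^X$ that has no extension satisfying $\psi$?}

\begin{lemma}\label{lem:unary}
$\NonExt\le_p\UnHomR$.
\end{lemma}

\begin{proof}
We first introduce fresh variables that do not occur in $\psi$, which does
not change the answer. Add two of them to $X$ and put $U_0\coloneqq X$. For
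$i\in[r]$, let $U_i$ consist of the variables of $C_i$ and a fresh variable of
its own. Then each of $U_0,\dots,U_r$ has at least two elements, and none is
contained in another. Let $[n]$ be the set of all variables. Let $A$ consist
of the $14r$ partial assignments that, for some $i\in[r]$, have domain $U_i$
and satisfy $C_i$.

Let $H$ be obtained from $B$ by adding, for each $i\in[0,r]$, a vertex $u_i$
adjacent to the $v_j$ with $j\in U_i$. Let $H_0$ be its subgraph induced by
$V(R)\cup\{v_j\mid j\in X\}\cup\{u_0\}$, and let $B_j$ be its subgraph induced
by $V(R)\cup\{v_j\}$. In polynomial time, we output the constraints
\[
  (R,1),\qquad (B_j,2)\text{ for }j\in X,\qquad
  (R_a,1)\text{ for }a\in A,\qquad (H_0,1),\qquad (H,0).
\]

Suppose that $x\in\{0,1\}^X$ has no satisfying extension. Let
$T\coloneqq A\cup\{x\}$ and $G\coloneqq R_T$. If $b$ has domain $U_i$, no
element of $T$ properly extends $b$. So by Lemma~\ref{lem:target}(c), the set
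$\lit(b)$ has one common neighbour if $b\in T$, and none otherwise. Together
with Lemma~\ref{lem:target}(a) and (b), this gives the first four kinds of
constraints. It also shows that a homomorphism $H\to G$ would send each $v_j$
to $9j+b(j)$, for a total assignment $b$ with $b|_{U_i}\in T$ for all
$i\in[0,r]$. Such a $b$ would extend $x$ and satisfy $\psi$. Hence
$\hom(H,G)=0$.

Conversely, let $G$ satisfy the constraints, and let $\varphi$ be the unique
homomorphism $R\to G$. For $j\in X$, the two extensions of $\varphi$ to $B_j$
are those sending $v_j$ to $\varphi(9j)$ and to $\varphi(9j+1)$. The
homomorphism $H_0\to G$ therefore yields an $x\in\{0,1\}^X$ such that
$\varphi(\lit(x))$ has a common neighbour. By the constraints $(R_a,1)$, so
does $\varphi(\lit(a))$ for every $a\in A$. If a total assignment $b$ extended
$x$ and satisfied $\psi$, we could extend $\varphi$ to $H$ by sending $v_j$ to
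$\varphi(9j+b(j))$ and $u_i$ to a common neighbour of
$\varphi(\lit(b|_{U_i}))$. As $\hom(H,G)=0$, there is no such $b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unary}]
Hardness follows from Lemma~\ref{lem:unary}. For unary counts, the bound
$\sum_im_i|V(F_i)|$ from the proof of Theorem~\ref{thm:binary} is polynomial.
So we existentially guess $G$ together with $m_i$ distinct homomorphisms
$F_i\to G$ for each $i$, and universally check that no other map
$V(F_i)\to V(G)$ is a homomorphism.
\end{proof}

\section{Conclusions}

Both completeness theorems for homomorphism reconstruction follow from direct
reductions that attach vertices to one rigid graph. In the binary case, the
essential point is that a functional dependency in a table of exponential
size is expressed by a single homomorphism count.

By Remark~\ref{rem:pw}, \HomR\ is \NEXP-complete already for constraint graphs
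of pathwidth at most $9$. This strengthens the \textsf{NP}-hardness for
bounded treewidth shown in \cite{BHRSS24}. Our constraint graphs grow with the
input, so the question of \cite{GGHS26} whether \UnHomR\ is solvable in
polynomial time for every fixed list of constraint graphs is not affected.

\begin{thebibliography}{99}

\bibitem{AKL11}
A.~Arasu, R.~Kaushik, and J.~Li.
Data generation using declarative constraints.
In \emph{Proc.\ SIGMOD 2011}. ACM, 2011.

\bibitem{BHRSS24}
J.~B\"oker, L.~H\"artel, N.~Runde, T.~Seppelt, and C.~Standke.
The complexity of homomorphism reconstructibility.
In \emph{Proc.\ STACS 2024}, LIPIcs 289, pages 19:1--19:20, 2024.
Full version: arXiv:2310.09009.

\bibitem{GGHS26}
T.~Gervens, M.~Grohe, L.~H\"artel, and P.~da~Silva~Fonseca.
The complexity of homomorphism reconstruction revisited.
arXiv:2602.12780, 2026.

\bibitem{Grohe20}
M.~Grohe.
word2vec, node2vec, graph2vec, X2vec: Towards a theory of vector embeddings of
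structured data.
In \emph{Proc.\ PODS 2020}, pages 1--16. ACM, 2020.

\bibitem{HP65}
Z.~Hedrl\'in and A.~Pultr.
Symmetric relations (undirected graphs) with given semigroups.
\emph{Monatshefte f\"ur Mathematik}, 69:318--322, 1965.

\bibitem{HN04}
P.~Hell and J.~Ne\v set\v ril.
\emph{Graphs and Homomorphisms}.
Oxford University Press, 2004.

\bibitem{Lovasz67}
L.~Lov\'asz.
Operations with structures.
\emph{Acta Mathematica Academiae Scientiarum Hungaricae}, 18:321--328, 1967.

\bibitem{Lovasz12}
L.~Lov\'asz.
\emph{Large Networks and Graph Limits}.
American Mathematical Society, 2012.

\bibitem{Makowski24}
M.~Makowski.
On the complexity of the conditional independence implication problem with
bounded cardinalities.
arXiv:2408.02550, 2024.

\bibitem{PRA01}
G.~Peterson, J.~Reif, and S.~Azhar.
Lower bounds for multiplayer noncooperative games of incomplete information.
\emph{Computers \& Mathematics with Applications}, 41(7--8):957--992, 2001.

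\bibitem{Stockmeyer76}
L.~J. Stockmeyer.
The polynomial-time hierarchy.
\emph{Theoretical Computer Science}, 3(1):1--22, 1976.

\bibitem{Virtema17}
J.~Virtema.
Complexity of validity for propositional dependence logics.
\emph{Information and Computation}, 253:224--236, 2017.

\bibitem{Wrathall76}
C.~Wrathall.
Complete sets and the polynomial-time hierarchy.
\emph{Theoretical Computer Science}, 3(1):23--33, 1976.

\end{thebibliography}

\end{document}
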